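# Elliptic Genera of (M,N)-Strings on Toric Calabi–Yau Threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the elliptic genus of $N$ D1-branes with transverse space $X\times\mathbb C$, where $X$ is any toric Calabi–Yau threefold described by a consistent brane tiling. The worldvolume theory is a non-abelian $\mathcal N=(2,2)$ quiver gauge theory, with sectors labeled by the number $M$ of bound fundamental strings. We prove, for all $X$, $M$ and $N$, that its Jeffrey–Kirwan elliptic genus equals the single-string genus of the sigma model into $\mathrm{Sym}^D(X\times\mathbb C)$, where $D=\gcd(M,N)$. Both are given by a divisor sum that can be read off from the toric diagram. This extends to curved transverse spaces the formula conjectured by Koloğlu for maximally supersymmetric Yang–Mills theory, which is the case $X=\mathbb C^3$.

## 1 Introduction and summary

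Type IIB S-duality predicts that $N$ D-strings and $M$ fundamental strings bind into $D=\gcd(M,N)$ identical strings [1]. In flat space the D-strings carry 2d $\mathcal N=(8,8)$ Yang–Mills theory, which should therefore flow to the sigma model into $\mathrm{Sym}^D\mathbb R^8$. For $M=0$ this is the basis of matrix string theory [2].

Koloğlu tested this prediction with the elliptic genus [3]. He reduced the comparison to a residue identity, verified its $q=0$ term for $N\le7$, and conjectured it in general. Eager has since extended the flat-space proposal to other gauge groups, with computer checks at low rank and the general equality left open [4]. A related K-theoretic identity for framed sheaves on $\mathbb C^4$, conjectured by Nekrasov, was proved by Kool and Rennemo [5].

The duality argument does not require flat space. In this article we replace $\mathbb R^8$ by $X\times\mathbb C$, with $X$ a smooth toric Calabi–Yau threefold. The D-strings then carry a $U(N)^n$ quiver theory with only $(2,2)$ supersymmetry. For $N=1$ the theory is abelian, and its residues have been matched with the geometry [6,7]. For $N>1$ no Fayet–Iliopoulos (FI) parameter breaks the gauge group completely, so the genus is not that of a smooth Higgs branch.

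To state the result, let $\xi$ denote the flavor holonomies and $\kappa(\xi)$ the weight of the superpotential. Let $w_e(\xi)$ be the weight of the coordinate on the external leg $e$ of the toric web. The Euler number $\chi(X)$ is twice the area of the toric diagram. Set

$$\mathcal I_X(\tau|\xi)=\sum_e\mathcal E\big(w_e(\xi)\big)-\chi(X)\,\mathcal E\big(\kappa(\xi)\big),\qquad \mathcal E(x)=\frac{i}{2\pi}\frac{\theta_1'(\tau|x)}{\theta_1(\tau|x)}.\tag{1.1}$$

Let $\mathcal I^M_N(X)$ be the gauge theory genus in the sector with $M$ fundamental strings, with the center-of-mass gaugino zero mode removed. It is defined in (3.3).

**Theorem 1.1.** *For every consistent brane tiling, every $N\ge1$ and every $M\in\mathbb Z$,*

$$\mathcal I^M_N(X)=\sum_{s\,|\,\gcd(M,N)}\mathcal I_X(\tau|s\xi).\tag{1.2}$$

*This is the single-string elliptic genus of $\mathrm{Sym}^{\gcd(M,N)}(X\times\mathbb C)$.*

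For example, the conifold quiver has two chirals in each direction, with weights $m_i$ and $m_j'$, and

$$\mathcal I_X=\sum_{i,j}\mathcal E(m_i+m'_j)-2\,\mathcal E(m_1+m_2+m_1'+m_2').$$

For the resolution of $\mathbb C^3/\mathbb Z_3$, one has $\mathcal I_X=\sum_{A=1}^3\mathcal E(3\xi_A)-3\,\mathcal E(\xi_1+\xi_2+\xi_3)$.

The main step is a Higgsing formula that remains valid when the vacua have continuous unbroken gauge symmetry. It reduces the genus to one flat-space genus for each torus-fixed point of $X$. We then need the flat-space formula for all $N$, and we include a proof. We cannot use Lemma 5.1 of [3], which passes from $q=0$ to all $q$, because it needs a further hypothesis: the function $\eta(\tau)^{24}/\wp'(\xi_1)^4$ is elliptic, modular invariant and zero at $q=0$.

Several ideas come from earlier work. The dependence on $X$ parallels that of numerical and motivic Donaldson–Thomas invariants of points [8]. Our integral over holonomies is a form of the holonomy saddle expansion [9]. The flat-space argument uses rigidity in the manner of [10], spinor complexes as in [11], Quillen's contraction of subgroup posets [12], and the nilpotent orbits that appear in [13].

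We take the localization formula as the definition of the genus. The theorem is an equality of indices, and does not construct the renormalization group flow.

Section 2 describes the sectors and vacua. Section 3 defines the genus and rewrites it in Hamiltonian form. Section 4 derives the Higgsing formula, and Section 5 evaluates the contribution of one fixed point. Section 6 makes the comparison with the sigma model. Appendix A supplies the residue calculation used in Section 3.

## 2 The structure of vacua

### 2.1 Topological sectors

A consistent brane tiling determines a quiver with $n$ nodes and a superpotential $W$. The rank $N$ theory has a $U(N)$ vector multiplet at each node and a bifundamental chiral for each arrow. Let $V$ be the space of chiral scalars. The diagonal $U(1)$ acts trivially, and its free vector multiplet describes the center of mass on $\mathbb C$. The interacting gauge group is

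$$K=U(N)^n/U(1).$$

Commuting holonomies $b,h\in K$ have lifts whose commutator is a scalar $\omega$, and taking determinants gives $\omega^N=1$. This is the 't Hooft flux. Following the treatment of the $B$-field in [3], the sector with $M$ fundamental strings weights the pair by

$$\varphi_M(b,h)=\omega^M.$$

Let $S$ be the torus of rescalings of the arrows under which $W$ is homogeneous, and let $\kappa$ be the weight of $W$. Each perfect matching of the tiling gives a one-parameter subgroup of $S$ on which $\kappa=1$. The sum of all matchings gives positive weight to every arrow. Each node has equally many incoming and outgoing arrows, so $K$ acts trivially on $\det V$.

### 2.2 Classical vacua

We use the following results on consistent tilings [14]. Let $A$ be the Jacobi algebra, let $\delta=(1,\dots,1)$, and let $\vartheta$ be a generic stability parameter with $\vartheta\cdot\delta=0$. The stable $A$-modules of dimension $\delta$ form a smooth toric Calabi–Yau threefold $X$, a projective crepant resolution of the toric cone. The tautological bundle gives an equivalence $D^b(X)\simeq D^b(A)$. We write $\mathcal O_p$ both for the skyscraper at $p\in X$ and for the corresponding module. At a torus-fixed point $p$, the weights $\xi^{(p)}_{1,2,3}$ of the toric coordinates are linearly independent and add up to $\kappa(\xi)$.

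Choose $\vartheta$ so that $\vartheta\cdot d=0$, for $0\le d\le N\delta$, only when $d$ is a multiple of $\delta$. The vacua are the polystable modules of dimension $N\delta$. We identify their stable summands by the argument of [15].

Suppose that a stable module of dimension $k\delta$ is not one of the $\mathcal O_p$, and let $\mathcal G$ be the corresponding complex on $X$. It has proper support. Stability and Serre duality give $\mathrm{Ext}^i(\mathcal G,\mathcal O_p)=0$ for $i\ne1,2$. Thus $\mathcal G$ is locally a generically exact two-term complex of vector bundles, and so is a shifted sheaf with two-dimensional support. But its Hilbert polynomial depends only on the dimension vector, since equivariant line bundles have finite graded resolutions by the tautological ones. It therefore equals the constant $k$, a contradiction.

**Lemma 2.1.** *The $S$-fixed vacua are $x=\bigoplus_p\mathcal O_p^{\oplus N_p}$, with $p$ ranging over the fixed points of $X$ and $\sum N_p=N$. Their stabilizers and massless fields are*

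$$K_x=\prod_pU(N_p)\big/U(1),\qquad \mathrm{Ext}^1(x,x)=\bigoplus_p\mathfrak{gl}(N_p)\otimes T_pX.$$

## 3 Elliptic genera of $(2,2)$ gauge theories

In this section $K$ is any compact Lie group, possibly disconnected, with complexified Lie algebra $\mathfrak k$. We take a representation $V$ of $K\times S$ and a $K$-invariant $W$ of weight $\kappa\ne0$. We assume that $\det V$ is trivial on $K^\circ$, and that some one-parameter subgroup of $S$ has positive weights on $V$. Weights and determinants always refer to the linear coordinates on $V$.

Write $q=e^{2\pi i\tau}$, $t=e^{2\pi i\xi}$ and $a=e^{2\pi i\sigma}$, where $\sigma$ is the weight of the vector multiplet scalar $\Phi$. The superpotential imposes $\sigma=-\kappa(\xi)$, which we call the *physical locus*.

### 3.1 Integration over flat connections

Let $b_0,h_0\in K$ commute, and let $T$ be a maximal torus, of rank $r$, of their common centralizer. The pairs in $b_0T\times h_0T$ fill a connected component $\mathfrak f$ of the moduli space of flat connections. There are finitely many components, and $b_0,h_0$ may be taken of finite order. Let $\Gamma_{\mathfrak f}$ be the finite group of elements normalizing both cosets, modulo $T$.

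Consider a field with $T$-charge $Q$, flavor weight $w$, and eigenvalues $e^{2\pi i\lambda}$ and $e^{2\pi i\beta}$ under $h_0$ and $b_0$. Associate to it

$$f=e^{2\pi i\beta\sigma}\,\frac{\theta_1(x+\sigma)}{\theta_1(x)},\qquad x=Q(u)+\lambda+\beta\tau+w(\xi).\tag{3.1}$$

This depends only on $\lambda,\beta$ modulo $\mathbb Z$. For a locally constant invariant function $\varphi$ of commuting pairs, the genus is

$$Z(\varphi)=\sum_{\mathfrak f}\frac{\varphi(\mathfrak f)}{|\Gamma_{\mathfrak f}|}\sum_{u_*}\operatorname*{JK-Res}_{u=u_*}F(u)\,d^ru,\qquad F=\nu^r\,\frac{\prod_Vf}{\prod'_{\mathfrak k}f},\qquad \nu=\frac{\theta_1'(0)}{\theta_1(\sigma)}.\tag{3.2}$$

The prime omits the $r$ trivial weights, and $d^ru$ is normalized by the cocharacter lattice of $T$. This is the formula of [6], summed over bundles as in [3]. As in [3], we take residues with $\sigma$ independent of $\xi$, so that all intersections are projective, and restrict afterwards. For the D-string theory,

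$$\mathcal I^M_N(X)=\frac{i\nu}{2\pi}\,Z(\varphi_M)\Big|_{\sigma=-\kappa(\xi)}.\tag{3.3}$$

Each residue is a finite sum of ratios of theta functions and their derivatives. Hence $Z$ is meromorphic, with poles on hyperplanes where a rational linear form in $(\xi,\sigma)$ takes a value in $\mathbb Q+\mathbb Q\tau$. For bounded $(\xi,\sigma)$ and large $\mathrm{Im}\,\tau$, only the hyperplanes with real value occur. Clearing these denominators gives a convergent expansion in a root of $q$. Thus *$Z$ has no pole on a real hyperplane if none of its $q$-coefficients does.*

### 3.2 The Hamiltonian form

Fix a spatial holonomy $b$. Let $H$ be its centralizer and $\mathfrak h=\mathfrak k^b$. For $0\le\beta<1$ and $z=e^{2\pi i(x-\beta\tau)}$,

$$f=a^{\beta-\frac12}\prod_{j\ge0}\frac{(1-azq^{j+\beta})(1-a^{-1}z^{-1}q^{j+1-\beta})}{(1-zq^{j+\beta})(1-z^{-1}q^{j+1-\beta})}.\tag{3.4}$$

Apply this to all fields, with $\beta$ now the twist under $b$. Collect the prefactors into $a^{\gamma(b)}$, and the factors containing a positive power of $q$ into $\Theta=\sum_Eq^E\Theta_E$. Each $\Theta_E$ is a finite-dimensional virtual character. The gaugino zero modes supply the Haar measure, leaving

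$$J(b)=\sum_Eq^EJ_E(b)=a^{\gamma(b)}\int_Hdh\,\varphi(b,h)\,\frac{\det(1-ath\,|\,V^b)}{\det(1-th\,|\,V^b)\,\det(1-ah\,|\,\mathfrak h)}\;\Theta.\tag{3.5}$$

We expand in positive powers of $t$ and $a$. The ratio of determinants is the character of

$$\mathcal C=\mathbb C[\mathfrak h]\otimes\Omega^\bullet(V^b),$$

where a differential $dx$ is odd and has $a$ times the weight of $x$.

For a character $\vartheta$ of $K$, let $J^\vartheta_E(b)$ be defined in the same way, but using the equivariant Euler characteristic of the sheaf $(\mathcal C\otimes\Theta_E\otimes\varphi)^H$ on the GIT quotient $(\mathfrak h\times V^b)/\!/_\vartheta H$. Here $\varphi(b,\cdot)$ is a combination of characters of $\pi_0H$.

We write $\int d\chi$ for integration against the compactly supported Euler characteristic, in which an open $d$-cell has weight $(-1)^d$. This integral obeys Fubini's theorem. Appendix A proves the following.

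**Lemma 3.1.** *For every $\vartheta$,*

$$Z(\varphi)=\int_{\mathrm{Conj}(K)}J(b)\,d\chi(b)=\int_{\mathrm{Conj}(K)}J^\vartheta(b)\,d\chi(b).$$

### 3.3 The physical locus

Let a torus act on a scheme that is projective over an affine one. An equivariant coherent sheaf whose support has proper fixed locus has a rational Euler characteristic [16]. We use these standard properties:

- It is additive, and commutes with restriction to a subtorus whose fixed locus on the support is still proper.
- If the fixed locus is finite, it is a sum of terms determined by the completed stalks.
- For a module finite over a polynomial ring with generators of nonzero weights $w_i$, it equals $\sum_j(-1)^j\mathrm{ch}\,\mathrm{Tor}_j\big/\prod_i(1-t^{w_i})$.

The algebra $\mathcal C$ has two anticommuting differentials: contraction $d_E$ with the vector field $\Phi\cdot v$, and $d_J=dW\wedge$. The first preserves all weights. The second preserves them on the physical locus. The components of $\Phi\cdot v$ are null-homotopic for both $d_E$ and $d_E+d_J$, by the homotopies $dx\wedge$. The derivatives of $W$ are null-homotopic for $d_E+d_J$, by contraction with coordinate vector fields.

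Suppose that $\Phi$ is nilpotent and $\Phi\cdot v=0$. Its Jacobson–Morozov cocharacter contracts $\Phi$ to zero and pairs trivially with $\vartheta$. It also gives $v$ a limit, since $v$ is a sum of highest weight vectors. This has two consequences.

**(a)** The affine quotient of $\{\Phi\cdot v=0\}$ is finite over $(\mathfrak h/\!/H)\times(V^b/\!/H)$, because the preimage of the origin is the origin.

**(b)** A closed semistable orbit in this locus on which $\Phi$ is nilpotent has $\Phi=0$.

On the physical locus, the generators of $\mathbb C[\mathfrak h]^H$ and of $\mathbb C[V^b]^H$ have nonzero $S$-weights. By (a), the support of the $d_E$-cohomology has proper $S$-fixed locus, so we may restrict its Euler characteristic. The spectral sequence from $d_E$ to $d_E+d_J$ is finite, since the form degree is bounded.

**Lemma 3.2.** *The functions $J_E^\vartheta(b)$, and hence $Z$, have no pole along the physical locus. On it, $J_E^\vartheta(b)$ is computed by the cohomology of $d_E+d_J$, which is supported on $\{\Phi\cdot v=0,\ dW=0\}$.*

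## 4 Elliptic genus of the quiver theory

### 4.1 Setup

Return to the D-string theory, take $\vartheta$ as in Section 2.2, and work on the physical locus. At an $S$-fixed point of the quotient, all invariants of $\Phi$ vanish. By Lemma 3.2 and (b), the fixed points of the support are therefore the points $(0,x)$, where $x$ is one of the vacua of Lemma 2.1 and $b\in K_x$. There are finitely many for each $b$. We compute their local terms.

Each $\mathcal O_p$ is $S$-equivariant. We may thus combine the action of $S$ with gauge transformations commuting with $K_x$, so that $S$ fixes $x$. Gauge-invariant characters are unchanged. As a representation of $K_x\times S$,

$$V=(\mathfrak k/\mathfrak k_x)\oplus\mathcal N_0\oplus\mathcal N',\qquad \mathcal N_0=\mathrm{Ext}^1(x,x).\tag{4.1}$$

The first summand is tangent to the gauge orbit, and the Hessian of $W$ is nondegenerate on $\mathcal N'$. Let $H_x=H\cap K_x$.

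### 4.2 Contribution of the massive fields

**Higgsed directions.** The representation $\mathfrak k/\mathfrak k_x$ is self-dual, because $S$ acts on it through $K$. It occurs once among the chirals and once among the vectors. Its contributions to $\Theta$ and $\gamma$ therefore cancel.

For the zero modes we apply Luna's slice theorem [17]. Near $x$, the components of $\Phi\cdot v$ along the orbit form a regular sequence cutting out $\mathfrak h_x\subset\mathfrak h$. The corresponding part of $d_E$ is their Koszul differential. Restriction to

$$\mathbb C[\mathfrak h_x]\otimes\Omega^\bullet\big((\mathcal N_0\oplus\mathcal N')^b\big)$$

is thus a quasi-isomorphism on completed invariant stalks. It commutes with $d_J$.

**Superpotential masses.** The equivariant formal Morse lemma writes $W=W_0+W_2$ on the slice, with $W_0$ a series on $\mathcal N_0$ and $W_2$ a nondegenerate quadratic form on $\mathcal N'$. The differentials $d_E$ and $d_J$ are intrinsic, so this change of coordinates is allowed.

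Grade $\mathcal N'$ by a perfect matching. The form $W_2$ pairs degree $j$ with degree $1-j$, so no field is paired with itself. A coordinate of weight $z$ and twist $\beta$ is paired with one of weight $(az)^{-1}$ and twist $-\beta$. By (3.4), the pair cancels from $\Theta$. It contributes $a^{-1}$ to $a^\gamma$ if $\beta=0$, and $1$ otherwise.

On $\Omega^\bullet(\mathcal N'^b)$, the operator $dW_2\wedge$ is a Koszul differential whose cohomology is spanned by the top form. This form is even and has weight $a$ for each pair. Filtering by the degree in $\Phi$ shows that the massive complex, with $d_E$ included, has cohomology free of rank one over $\mathbb C[\mathfrak h_x]$. By the Künneth formula it multiplies the local term by $a$ for each pair with $\beta=0$. This cancels the prefactor exactly.

**Massless fields.** What remains is the theory $(K_x,\mathcal N_0)$ with superpotential $W_0$. The three weights at each $p$ are linearly independent, so by (a) its $d_E$-cohomology already has an isolated fixed point. We can therefore drop $d_J$ without changing the Euler characteristic. The local term is the function $J_x(b)$ of (3.5) for $(K_x,\mathcal N_0)$, on the physical locus.

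Pairs $(b,x)$ modulo $K$ are the same as vacua $x$ together with conjugacy classes in $K_x$. Lemma 3.1 and Fubini's theorem now give the Higgsing formula

$$Z(\varphi_M)=\sum_x\int_{\mathrm{Conj}(K_x)}J_x(b)\,d\chi(b).\tag{4.2}$$

### 4.3 Assembling the fixed points

If $x$ involves two different points $p$, then $K_x$ contains a central circle acting trivially on all massless fields. Translating $b$ along this circle changes neither the complex nor $\varphi_M$. The orbits in $\mathrm{Conj}(K_x)$ are circles, of Euler characteristic zero, so $x$ does not contribute.

If $x=\mathcal O_p^{\oplus N}$, then $K_x=PU(N)$, there are three adjoint chirals, and $\varphi_M$ restricts to the usual discrete $\theta$ angle. Applying Lemma 3.1 to this theory gives

$$\mathcal I^M_N(X)(\tau|\xi)=\sum_p\mathcal I^M_N(\mathbb C^3)\big(\tau\big|\xi^{(p)}\big).\tag{4.3}$$

Section 5 shows that

$$\mathcal I^M_N(\mathbb C^3)=\sum_{s|D}\mathcal I_1(\tau|s\xi),\qquad \mathcal I_1=\sum_{A=1}^4\mathcal E(\xi_A),\qquad \xi_4=-\xi_1-\xi_2-\xi_3.\tag{4.4}$$

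In the sum over $p$, each compact toric curve contributes two opposite weights. These cancel because $\mathcal E$ is odd. Each external leg contributes once, and each of the $\chi(X)$ fixed points contributes $\mathcal E(-\kappa)$. Hence $\sum_p\mathcal I_1(\xi^{(p)})=\mathcal I_X(\xi)$, and (1.2) follows.

As a check, consider a bundle whose flux is prime to $N$. Inverting the sum over fluxes in (1.2) predicts the contribution $\mathcal I_X(\tau|N\xi)/N$. Directly, the holonomies are clock and shift matrices at every node, and $|\Gamma_{\mathfrak f}|=N^{2n}$. The products over $N$-torsion points reduce $F$ to the rank one integrand with all arguments multiplied by $N$. The vector multiplets give a factor $N^n$, and the residue sum gives $N^{n-1}$. The total factor is $1/N$, as predicted.

## 5 The contribution of one fixed point

### 5.1 Setup

For a compact group $K$, let $Z_K$ denote the genus with $V=\mathfrak k\otimes\mathbb C^3$ and $W=\mathrm{tr}\,X_1[X_2,X_3]$. Write $X_4=\Phi$, $\xi_4=\sigma$ and $a_A=e^{2\pi i\xi_A}$, and take $\vartheta$ trivial. Each weight of $\mathfrak k$ contributes

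$$\widehat\Xi(x)=e^{4\pi i\beta\xi_4}\,\frac{\theta_1(x)\prod_{A\le3}\theta_1(x+\xi_A+\xi_4)}{\prod_{A\le4}\theta_1(x+\xi_A)}.$$

On the physical locus $\sum\xi_A=0$, the classical addition formula gives $\frac i{2\pi}\widehat\Xi'(0)=\mathcal I_1$. The trace parts of the chirals decouple, so (4.4) is a statement about $\mathcal I_1Z_{PU(N)}(\varphi_M)$.

Here $\gamma(b)=-\dim\mathfrak h$. For $\beta>0$, let $\mathfrak k_\beta$ be the $e^{2\pi i\beta}$-eigenspace of $b$. Then $\Theta$ is the character of the free supercommutative algebra on

$$\bigoplus_{\beta>0}q^\beta\,\mathfrak k_\beta\otimes(1-a_4)U,\qquad U=\sum_{A\le3}\big(a_A-a_A^{-1}a_4^{-1}\big)-1+a_4^{-1}.\tag{5.1}$$

On the physical locus, $(1-a_4)U=\sum_A(a_A+a_A^{-1})-\sum_{A<B}a_Aa_B-2$. This is symmetric in all four $a_A$. We need two properties of $J_E(b)$ on that locus.

*Its poles lie where some $a_A$ is a root of unity.* By Lemma 3.2, the cohomology is supported on commuting quadruples. Commuting nilpotent elements lie in the null cone. Hence the invariant cohomology is finite over $(\mathbb C[\mathfrak h]^H)^{\otimes4}$, whose generators have weights $a_A^j$.

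*It is symmetric in the four $a_A$.* With $\psi_A=dX_A$, the total differential is

$$\sum_{ABC\ \mathrm{cyclic}}\mathrm{tr}\Big([X_4,X_A]\,\partial_{\psi_A}+\psi_A\,[X_B,X_C]\Big).$$

Apply the Hodge star to the exterior algebras of $\psi_1$ and $\psi_2$, which exchanges multiplication with differentiation. After relabeling, we obtain the same complex with $X_3$ and $X_4$ exchanged and $d_J$ replaced by $-d_J$. That sign plays no role in Lemma 3.2. The star shifts characters by $(\det h)^2(a_1a_2a_4^2)^{\dim\mathfrak h}=(a_4/a_3)^{\dim\mathfrak h}$, which converts the prefactor $a_4^{-\dim\mathfrak h}$ into $a_3^{-\dim\mathfrak h}$. Symmetry in $a_1,a_2,a_3$ is manifest.

Both properties persist if the gauge group has an additional central torus acting trivially on the fields.

### 5.2 Cancellation of poles

Let $K\subset PU(N)$ be the stabilizer of an unordered orthogonal decomposition of $\mathbb C^N$ into blocks. Write $\mathfrak k=\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ central and $\mathfrak s$ semisimple. For a chain of Levi subalgebras $c=(\mathfrak s=\mathfrak l_0\supsetneq\dots\supsetneq\mathfrak l_k)$, let $K_c$ be its stabilizer and put $|c|=k$. Define

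$$R_K=\sum_{c/K}(-1)^{|c|}Z_{K_c}.\qquad\text{Then}\qquad Z_{PU(N)}=\sum_KR_K,\tag{5.2}$$

where the last sum is over conjugacy classes of decompositions. Indeed, every nontrivial chain occurs twice in that sum, with opposite signs.

Let $R_{\mathfrak f}$ be the part of $R_K$ belonging to one component $\mathfrak f$ of flat $K$-connections. If its holonomies do not permute the blocks transitively, they fix a vector in $\mathfrak z$. The charges then fail to span, and $R_{\mathfrak f}=0$. Otherwise, their eigenvalues on $\mathfrak z$ are the nonzero points of a subgroup $\Sigma\subset\mathbb C/(\mathbb Z+\tau\mathbb Z)$ of order dividing $N$. Every term then has the common factor

$$\Pi_\Sigma=\prod_{x\in\Sigma\setminus0}\widehat\Xi(x).$$

By Lemma 3.1 and Fubini's theorem, $R_{\mathfrak f}/\Pi_\Sigma$ is a constant multiple of the Euler integral over $b$ of

$$\sum_{c/H}(-1)^{|c|}J_c(b).\tag{5.3}$$

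The sum is over $b$-stable chains. The function $J_c$ is (3.5) with gauge group $H_c=H\cap K_c$ and fields valued in $\mathfrak l_{|c|}$. We show that the $q$-coefficients of (5.3) have no poles. We use complexified groups, which have the same classes of chains, and write $\mathfrak h=\mathfrak s^b$.

**A complex computing the sum.** Let $\mathcal A(\mathfrak l)$ be the algebra generated by the zero modes and the oscillators (5.1), with values in $\mathfrak l$. Apart from $X_4$, its generators come in pairs of opposite parity whose weights differ by $a_4$. Extend $d_E$ to send the heavier member of each pair to $\mathrm{ad}X_4$ of the lighter one. It still anticommutes with $d_J$.

Fix an integer $m\ge0$. For $\mathfrak l'\subset\mathfrak l$, define $r_{\mathfrak l\mathfrak l'}$ by restricting all fields and multiplying by $\det(\mathrm{ad}X_4\,|\,\mathfrak l^b/\mathfrak l'^b)^m$. These maps compose correctly and commute with both differentials. They are homogeneous if we shift the weights of $\mathcal A(\mathfrak l)$ by $a_4^{m\dim\mathfrak l^b}$.

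Form the cochain complex of $H$-equivariant functions $c\mapsto\mathcal A(\mathfrak l_{|c|})$, twisted by a representation of $\pi_0H$ to account for $\varphi$. Its simplicial differential $\partial$ omits one of $\mathfrak l_1,\dots,\mathfrak l_{|c|}$, using $r$ when the last is omitted. At energy $E$, its Euler characteristic is

$$\sum_{c/H}(-1)^{|c|}\,a_4^{(m+1)\dim\mathfrak l_{|c|}^b}\,J_{c,E}(b).\tag{5.4}$$

At this energy all terms are finite over $\mathbb C[\mathfrak h^4]^H$. This follows from Vinberg's theorem that an inclusion of reductive groups induces a finite map on the quotients of tuples of Lie algebra elements [18].

**Acyclicity where $X_4$ is not nilpotent.** Fix $E$ and the degrees in $a_1,a_2,a_3$. Complete the complex over $\mathfrak h/\!/H$ at a nonzero semisimple $x$. Its centralizer $\mathfrak m\subset\mathfrak s$ is a proper $b$-stable Levi subalgebra.

By Luna's theorem, the completed complex is indexed by chains with $x\in\mathfrak l_{|c|}$. It is equivariant under the stabilizer $H_x$, and $X_4$ lies in the slice $(\mathfrak l\cap\mathfrak m)^b$ near $x$. There $\mathrm{ad}X_4$ is invertible on $\mathfrak l/(\mathfrak l\cap\mathfrak m)$, so $r_{\mathfrak l,\mathfrak l\cap\mathfrak m}$ is a quasi-isomorphism for $d_E$. We may thus replace the coefficient at $\mathfrak l$ by the completion of $\mathcal A(\mathfrak l\cap\mathfrak m)$.

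The map $\mathfrak l\mapsto\mathfrak l\cap\mathfrak m$ retracts the poset of proper $b$-stable Levi subalgebras containing $x$ onto those contained in $\mathfrak m$. It does not change the coefficients, and the usual prism homotopy is $H_x$-equivariant. The image has the largest element $\mathfrak m$. Therefore the nontrivial chains compute the completion of $\mathcal A(\mathfrak m)^{H_x}$, which the trivial chain cancels. The completed complex is acyclic.

**Conclusion.** The cohomology of $\partial+d_E$ is thus supported where $X_4$ is nilpotent. On the physical locus we add $d_J$, again by a finite spectral sequence. The resulting cohomology is also supported on commuting quadruples, because this holds for each chain. It is therefore finite over the ring generated by the separate invariants of $X_1$, $X_2$ and $X_3$. So (5.4) has no pole where $a_4$ is a root of unity.

Each coefficient of the polar part of (5.4) is an exponential polynomial in $m$. It vanishes for all $m\ge0$, and hence for $m=-1$. The two properties in Section 5.1 exclude the remaining poles.

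**Lemma 5.1.** *On the physical locus, every $q$-coefficient of $R_{\mathfrak f}/\Pi_\Sigma$ is a Laurent polynomial in the $a_A$.*

### 5.3 Rigidity

Put $\epsilon=\sum\xi_A$. Under $(\xi_1,\xi_4)\to(\xi_1+\tau,\xi_4-\tau)$, a factor $\widehat\Xi$ is multiplied by $e^{2\pi i(2Q(u)+2\lambda+\epsilon)}$. The adjoint representation is real, so the product of these multipliers depends only on $\epsilon$ and equals $1$ at $\epsilon=0$. Integer shifts are trivial for the same reason. Under $\tau\to(\mathsf a\tau+\mathsf b)/(\mathsf c\tau+\mathsf d)$, the components are permuted, and $F\,d^ru$ acquires the factor $\exp\big(2\pi i\,\mathsf c\,\xi_4\epsilon\dim\mathfrak k/(\mathsf c\tau+\mathsf d)\big)$.

On the physical locus, the functions $R_{\mathfrak f}/\Pi_\Sigma$ are consequently elliptic in $\xi$ and permuted by $SL(2,\mathbb Z)$. Any possible polar hyperplane can be moved to a real one by a modular transformation. Lemma 5.1 and Section 3.1 exclude real ones, so the functions are independent of $\xi$. As functions of $\tau$ they are holomorphic, modular of weight zero for a subgroup of finite index, and bounded at every cusp. They are therefore constants, equal along $SL(2,\mathbb Z)$ orbits.

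Let $\zeta_\Sigma$ be the Weierstrass zeta function of the lattice lying over $\Sigma$. Then

$$\mathcal I_1\,\Pi_\Sigma=\frac i{2\pi}\sum_{A=1}^4\zeta_\Sigma(\xi_A).\tag{5.5}$$

Both sides are elliptic, with simple zeros on $\xi_A+\xi_4\in\Sigma$ for $A\le3$ and simple poles on $\xi_A\in\Sigma$. They agree to leading order as $\xi\to0$, which proves (5.5).

Since $\varphi_M$ is modular invariant, (5.2) expresses $\mathcal I_1Z_{PU(N)}(\varphi_M)$ as a modular invariant combination of the functions (5.5). Its poles are simple and lie where some $\xi_A$ is an $N$-torsion point. The residue is a constant depending only on the order of that point. The functions $\mathcal I_1(\tau|s\xi)$ with $s|N$ realize every such set of residues, and an odd elliptic function without poles vanishes. Thus, for some constants $n_s$,

$$\mathcal I_1Z_{PU(N)}(\varphi_M)=\sum_{s|N}n_s\,\mathcal I_1(\tau|s\xi).\tag{5.6}$$

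### 5.4 Fixing the constants

We evaluate (5.6) at $q=0$, in the limit $a_2,a_3\to0$ with $|a_1|<1$ fixed. There $\mathcal I_1(s\xi)\to1/(1-a_1^s)$.

First keep $a_4$ independent. In each degree in $a_1,a_2,a_3$, the function $J_0(b)$ is the Hilbert series of a module $(\mathbb C[\mathfrak h]\otimes B)^H$, where $B$ is a finite-dimensional graded representation. By the Grothendieck–Serre formula, its expansion at $a_4=\infty$ is the character of the invariant local cohomology along the nilpotent cone. We filter this by nilpotent orbits.

Let the orbit through $e$ correspond to $\rho:\mathfrak{sl}_2\to\mathfrak h$. Let $C_\rho\subset H$ be the centralizer of $\rho$, and write $\mathfrak h=\bigoplus_j\mathsf M_j\otimes\mathrm{Sym}^j\mathbb C^2$. Scaling by $a_4$, combined with the cocharacter of $\rho$, fixes $e$. For $c\in C_\rho$ acting on $\mathsf M_j$, there are three contributions:

- The normal space $\mathfrak h/[\mathfrak h,e]$ gives $\det(1-a_4^{1+j/2}c)^{-1}$, expanded at infinity.
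- The Lie algebra cohomology of the unipotent radical of the centralizer of $e$ gives $\det(1-a_4^{-j/2}c)$ for $j>0$.
- The matter factors telescope to $\prod_{A\le3}\det(1-a_Aa_4^{1+j/2}c)/\det(1-a_Aa_4^{-j/2}c)$.

By (a) of Section 3.3, $J_0(b)$ is holomorphic for $|a_1|,|a_2|,|a_3|<1<|a_4|$, so the resulting formula holds throughout this region. We may now set $y=a_4^{-1}=a_1a_2a_3$. Each $\mathsf M_j$ is self-dual, and extracting the large factors cancels the prefactor $a_4^{-\dim\mathfrak h}$. With all determinants taken on $\mathsf M_j$, we obtain

$$J_0(b)=\sum_\rho\int_{C_\rho}dc\,\varphi_M(b,c)\prod_{j>0}\det(1-y^{j/2}c)\prod_{j\ge0}\frac{\prod_{A\le3}\det(1-a_A^{-1}y^{1+j/2}c)}{\det(1-y^{1+j/2}c)\prod_{A\le3}\det(1-a_Ay^{j/2}c)}.$$

In our limit only $\det(1-a_1c\,|\,\mathsf M_0)^{-1}$ survives. Here $\mathsf M_0$ is the Lie algebra of $C_\rho$.

Now exchange the sum over $\rho$ with the integral over $b$. Up to conjugacy in $PU(N)$, $\rho$ is a partition $\mu$ of $N$, say with $\ell$ parts. Its centralizer has maximal torus $T_\mu=U(1)^\ell/U(1)$, and its Weyl group $\mathbb S_\mu$ permutes equal parts. Chevalley's restriction theorem and Fubini's theorem give

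$$Z_{PU(N)}(\varphi_M)\ \longrightarrow\ \sum_\mu\frac1{|\mathbb S_\mu|}\sum_{w\in\mathbb S_\mu}\frac1{\det(1-a_1w\,|\,\mathfrak t_\mu)}\int_{T_\mu^w}\varphi_M(b,w)\,d\chi(b).$$

The integral vanishes when $T_\mu^w$ has positive dimension. So $w$ must be an $\ell$-cycle, and all parts must be equal. The fixed points are then $b=(1,\omega,\dots,\omega^{\ell-1})$ with $\omega^\ell=1$. The integral is $\sum_\omega\omega^M$, which equals $\ell$ if $\ell|M$ and vanishes otherwise. There are $(\ell-1)!$ cycles, each with determinant $(1-a_1^\ell)/(1-a_1)$. Therefore

$$\mathcal I_1Z_{PU(N)}(\varphi_M)\ \longrightarrow\ \sum_{\ell|N,\ \ell|M}\frac1{1-a_1^\ell}.$$

The functions $1/(1-a_1^s)$ are linearly independent. Hence $n_s=1$ for $s|D$ and $n_s=0$ otherwise. This proves (4.4), and with it (1.2).

## 6 Elliptic genera of the sigma models

The equivariant genus of $X\times\mathbb C$ is a sum of flat-space genera over the fixed points of $X$. It has a simple zero from the center-of-mass gaugino, and removing that zero gives $\sum_p\mathcal I_1(\xi^{(p)})=\mathcal I_X$.

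The genus of a symmetric product is a polynomial in the Hecke transforms of the genus of one copy [19]. Each transform has the same zero. As in [3], removing one zero mode keeps only the linear term, which is the single-string genus

$$\frac1D\sum_{ld=D}\ \sum_{j=0}^{d-1}l\;\mathcal I_X\Big(\frac{l\tau+j}d\,\Big|\,l\xi\Big).\tag{6.1}$$

It suffices to evaluate (6.1) for one fixed point. There it is $1/D$ times the sum of (5.5) over all subgroups $\Sigma$ of order $D$. A point of order $m|D$ lies in $\sum_{d|(D/m)}d$ such subgroups. The residue at that point is therefore $\frac i{2\pi}\sum_{m|s|D}1/s$, which is also the residue of $\sum_{s|D}\mathcal I_1(\tau|s\xi)$. Both functions are odd and elliptic, so they agree.

Summing over the fixed points shows that (6.1) equals the right side of (1.2). This completes the proof of Theorem 1.1.

## 7 Conclusions and future directions

For all toric threefolds described by consistent tilings, the genus of the $(M,N)$-string depends on the charges only through $\gcd(M,N)$, as S-duality requires. It depends on the tiling only through the toric diagram. In particular, it is unchanged by toric Seiberg dualities and by flops, at every rank. For coprime charges, the non-abelian theory has exactly the genus of one string moving on $X\times\mathbb C$.

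We expect (1.2), with $\mathcal I_X$ the single-string genus, to hold for non-abelian orbifolds and non-toric del Pezzo cones as well. Our proof does not cover these in general, because it needs isolated fixed points. It would also be useful to include fractional strings, and to treat Calabi–Yau fourfolds that are not products.

## A Residues and Euler integrals

We prove Lemma 3.1. The argument is close to the residue formulas for vector partition functions in [20]. Take $\mathrm{Im}\,\sigma$ and all $\mathrm{Im}\,w(\xi)$ positive and small compared with $\mathrm{Im}\,\tau$.

### A.1 Reduction to a torus

Weyl's formula for the possibly disconnected group $H$ writes $\int_Hdh$ as a sum over classes of cosets $h_0T$, with $T$ a maximal torus of the centralizer of $h_0$ in $H$. Each coset carries the Jacobian $\det(1-h\,|\,\mathfrak h/\mathfrak t)$ and the weight $1/|N_H(h_0T)/T|$.

In the component $\mathfrak f$, the pairs $(b,h_0T)$ correspond to points of $b_0T/\Gamma_{\mathfrak f}$, and $N_H(h_0T)/T$ is the stabilizer of $b$ in $\Gamma_{\mathfrak f}$. By Fubini's theorem and (3.4), this component contributes to $\int J\,d\chi$ the amount

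$$\frac{\varphi(\mathfrak f)}{|\Gamma_{\mathfrak f}|}\sum_C(-1)^{\dim C}J_C,\qquad J_C=\frac1{(-2\pi i)^r}\int_TF(\lambda'+\tau v')\,d\lambda',\quad v'\in C.\tag{A.1}$$

Here $b=b_0e^{2\pi iv'}$, and we have used the triviality of $\det V$ on $T$. The cells $C$, taken modulo the cocharacter lattice, are cut out by the hyperplanes $Q(v')+\beta\in\mathbb Z$. If necessary we add rational hyperplanes to make them bounded. A contour shift shows that $J_C$ is independent of $v'\in C$.

### A.2 The contribution of a vertex

Let $\eta$ be the generic covector defining the residue. Assign each cell to its vertex $v$ at which $\eta$ is largest. Near $v$, with $z=e^{2\pi i(u-\tau v)}$,

$$F=\frac{g(z)}{\prod_j(1-c_jz^{Q_j})},\qquad 0<|c_j|<1,$$

where $g$ is holomorphic on a product of annuli. We claim that the cells assigned to $v$ sum to the residues near $v$.

By Laurent expansion we may take $g$ to be a monomial. Both sides are holomorphic in the $c_j$. For the residues this holds because every intersection is projective, so the local cycles persist under perturbation. For generic $c_j$, factors with linearly dependent charges have no common zero. Partial fractions then reduce the claim to linearly independent $Q_j$.

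On a cell with $Q_j\ge0$, the $j$th factor has the expansion $\sum_{k\ge0}(c_jz^{Q_j})^k$. On a cell with $Q_j<0$, one must subtract $\delta_j=\sum_{k\in\mathbb Z}(c_jz^{Q_j})^k$ from this series.

Replace each cell by its tangent cone at $v$. Then $\chi_c(C\cap\{\eta\le0\})$ equals $(-1)^{\dim C}$ if $C$ is assigned to $v$, and vanishes otherwise. Hence the term containing $\prod_{j\in I}\delta_j$ has total coefficient

$$(-1)^{|I|}\,\chi_c\big(\{Q_j<0\text{ for }j\in I\}\cap\{\eta\le0\}\big).$$

If $|I|<r$, this set is fibered by closed half-lines, and the coefficient is zero. If $|I|=r$, the coefficient is $1$ when $\eta\in\mathrm{Cone}(Q_j)$ and zero otherwise.

The constant term of $g\prod_j\delta_j$ is $\sum_{z_*}g(z_*)/|\det Q|$, summed over the common zeros of the denominators. With the factor $(-2\pi i)^{-r}$, this is exactly the sum of Jeffrey–Kirwan residues. Summing over vertices proves the first equality in Lemma 3.1.

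### A.3 The FI parameter

Choose $\eta$ close enough to $\vartheta$ that the vertex assigned to each cell also maximizes $\vartheta$. Let $J(b;m)$ be (3.5) with $\vartheta(h)^{-m}$ inserted.

At fixed $E$, this insertion and each of its torus integrals in (A.1) give Hilbert functions of finitely generated graded modules. For large $m$ they therefore agree with exponential polynomials in $m$. By Serre vanishing, the exponential polynomial for $J_E(b;m)$ takes the value $J^\vartheta_E(b)$ at $m=0$.

Apply Section A.2 at each vertex with $g$ replaced by $g\,z^{-m\vartheta}\vartheta(h_0)^{-m}$. At fixed order in $q$, the residue side is an exponential polynomial for all $m$. Its value at $m=0$ is the original residue sum.

On the cell side, the insertion equals $\vartheta(h)^{-m}q^{m\vartheta(v-v')}$. If $\vartheta$ is constant on $C$, this gives the corresponding term of $J(b;m)$. If it is not, then $\vartheta(v-v')>0$, and the term vanishes at any fixed order in $q$ for large $m$. The corresponding term of $J(b;m)$ also vanishes in that case, as one sees by shifting the contour within $C$ in a direction that lowers $\vartheta$.

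Equating the exponential polynomials and setting $m=0$ gives the second equality in Lemma 3.1.
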